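\documentclass[oneside,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\sT}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Determination of the pair potential from the equation of state]{Unique determination of a soft-core pair potential from the equation of state of a classical gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the pressure of a classical gas, as a function of temperature and density, determines the interaction between its particles. We prove that it does, in every dimension, for stable radial pair potentials that are locally in $L^p$ for some $p>1$ and have either finite range or a finite tail of van der Waals type. Nothing is assumed about the sign, the smoothness, or the number of wells. A converse to the law of corresponding states follows, and we show that no finite set of virial coefficients would suffice. The proof combines the high-temperature limit of the virial expansion with a uniqueness theorem for equimeasurable entire functions of exponential type.
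\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an inverse problem for a classical gas of identical particles in $\R^d$, $d\ge1$, which interact through a pair potential $\phi:\R^d\to\R\cup\{+\infty\}$. At inverse temperature $\beta>0$ and activity $z>0$, the partition function in a cube $\Lambda$ is
\[
\Xi_\Lambda(\beta,z):=\sum_{N=0}^\infty\frac{z^N}{N!}\int_{\Lambda^N}\exp\Big(-\beta\sum_{1\le i<j\le N}\phi(x_i-x_j)\Big)\,dx_1\cdots dx_N .
\]
The pressure $P$ and the density $\rho$ are given by
\begin{equation}\label{eq:pressure}
\beta P=\lim_{\Lambda\uparrow\R^d}\frac{\log\Xi_\Lambda(\beta,z)}{|\Lambda|},\qquad \rho=z\,\p_z(\beta P).
\end{equation}

The \textit{admissible set} $\mathcal M$ consists of the radial measurable functions $\phi$ with the following three properties.
\begin{enumerate}
\item[(A1)] $\phi$ is stable: there is $b_0\ge0$ such that $\sum_{i<j}\phi(x_i-x_j)\ge-b_0N$ for all $N$ and all $x_1,\dots,x_N\in\R^d$.
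\item[(A2)] $\phi\in L^p_{\rm loc}(\R^d)$ for some $p>1$.
\item[(A3)] There are $R>0$ and real numbers $c_0,\dots,c_J$ such that
\[
\phi(x)=\sum_{j=0}^Jc_j|x|^{-d-1-2j}\quad\hbox{ for }|x|>R .
\]
\end{enumerate}
All the parameters here may depend on $\phi$ and are not assumed to be known. If every $c_j$ vanishes, (A3) says that $\phi$ has finite range. In dimension three, (A3) allows the usual dispersion tail $-C_6|x|^{-6}-C_8|x|^{-8}-C_{10}|x|^{-10}$. Condition (A2) allows repulsive cores $|x|^{-s}$ with $s<d$, as well as the bounded cores used in the theory of soft matter \cite{Likos}.

For $\phi\in\mathcal M$ and small $z$, one can eliminate $z$ from \eqref{eq:pressure}, see Lemma~\ref{lem:virial}. The result is the \textit{equation of state} $P=P_\phi(\beta,\rho)$, given at low density by the virial series
\begin{equation}\label{eq:virial}
\beta P_\phi(\beta,\rho)=\rho+\sum_{N=2}^\infty B_N^\phi(\beta)\rho^N .
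\end{equation}
Our inverse problem is to determine $\phi$ from $P_\phi$.

Measurements of the equation of state are a traditional source of information on intermolecular forces \cite{Klein,Knobler,MRSW}. The question of uniqueness was raised by Keller and Zumino \cite{KZ}, see also \cite{FH}. They observed that the second virial coefficient
\[
B_2^\phi(\beta)=\frac12\int_{\R^d}\big(1-e^{-\beta\phi(x)}\big)\,dx
\]
carries exactly the same information as the distribution function of $\phi$. It therefore determines a monotone potential. For a potential with one well it gives only the repulsive part and the width of the well at each depth, and a further assumption, such as analyticity, is needed to recover the rest. With several wells the ambiguity is larger; see \cite{Gomez} for a recent discussion of the same phenomenon for one-particle partition functions. Iterative schemes for inverting $B_2^\phi$ are used in practice \cite{Cox,MRSW}, but they cannot remove this non-uniqueness. We know of no earlier result that decides whether the whole equation of state determines a potential of unrestricted shape.

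More is known when the data are spatially resolved. By Henderson's theorem \cite{Henderson}, proved in the thermodynamic limit in \cite{FHJ}, the pair correlation function at one temperature and density determines $\phi$. An inversion formula in terms of the correlation functions of all orders was obtained in \cite{FKT}. The pressure involves no spatial variable, and these results do not apply to it.

\subsection{Main result}
We show that the equation of state determines every admissible potential.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\phi_1,\phi_2\in\mathcal M$, and let $I\subset(0,\infty)$ be a nonempty open interval. Suppose that for each $\beta\in I$,
\begin{equation}\label{eq:data}
P_{\phi_1}(\beta,\rho)=P_{\phi_2}(\beta,\rho)\quad\hbox{ for all sufficiently small }\rho>0 .
\end{equation}
Then $\phi_1=\phi_2$ almost everywhere.

Moreover, the same conclusion holds if \eqref{eq:data} is replaced by the assumption that, for every sufficiently large $N$,
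\begin{equation}\label{eq:weakdata}
B_N^{\phi_1}(\beta)-B_N^{\phi_2}(\beta)=o(\beta^N)\quad\hbox{ as }\beta\to0^+ .
\end{equation}
\end{thm}

Two potentials that differ only by the units of energy and length have the same equation of state in reduced variables. This is Pitzer's derivation \cite{Pitzer} of the law of corresponding states. The converse was considered in \cite{KZ} on the basis of the second virial coefficient. Applying Theorem~\ref{thm:main} to $\phi_2$ and $\epsilon\phi_1(\cdot/\sigma)$, we obtain the converse in all of $\mathcal M$.

\begin{thm}\label{thm:states}
Let $\phi_1,\phi_2\in\mathcal M$ and $\epsilon,\sigma>0$. Suppose that for each $\beta$ in a nonempty open interval and all sufficiently small $\rho>0$,
\[
P_{\phi_2}(\beta,\rho)=\epsilon\sigma^{-d}P_{\phi_1}(\epsilon\beta,\sigma^d\rho).
\]
Then $\phi_2(x)=\epsilon\phi_1(x/\sigma)$ almost everywhere.
\end{thm}

Virial coefficients of arbitrarily high order are really needed.

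\begin{thm}\label{thm:sharp}
For every $N_0\ge2$ there are bounded, nonnegative potentials $\phi_1,\phi_2\in\mathcal M$ of finite range which differ on a set of positive measure and satisfy $B_N^{\phi_1}(\beta)=B_N^{\phi_2}(\beta)$ for all $\beta>0$ and $2\le N\le N_0$.
\end{thm}

For $d\ge2$, radial symmetry cannot be dropped from Theorem~\ref{thm:main}, since $\phi$ and $\phi\circ A$ have the same virial coefficients for every linear map $A$ with $|\det A|=1$. We also stress that (A2) excludes hard cores and non-integrable cores, such as the core $|x|^{-12}$ of the Lennard-Jones potential in $\R^3$. Our method does not treat these.

The proof has two parts. The first is a linearization of high order at the vacuum $\rho=0$, a strategy familiar from inverse problems for nonlinear equations \cite{KLU}. The coefficient $B_N^\phi$ is a sum over graphs, and as $\beta\to0$ only the cycles contribute to leading order. This yields the integrals $\int\widehat\phi^{\,N}d\xi$ for all large $N$, and hence the distribution function of the Fourier transform $\widehat\phi$. The Fourier evaluation of cycles goes back to Montroll and Mayer \cite{MontrollMayer}, and their dominance at high temperature is well known for bounded potentials \cite{AcedoSantos,LBH}. We prove it under (A2).

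At this point the ambiguity of Keller and Zumino has only been moved from $\phi$ to $\widehat\phi$. The second and main part of the proof shows that it disappears there, because (A3) makes the radial profile of $\widehat\phi$ an entire function. Let $\mathcal H$ be the set of entire functions $h\not\equiv0$ of exponential type such that
\[
h(\R)\subset\R,\qquad \lim_{k\to+\infty}h(k)=0,\qquad h(k)-h(-k)\hbox{ is a polynomial.}
\]
We call $h_1,h_2\in\mathcal H$ \textit{equimeasurable} if
\begin{equation}\label{eq:equi}
\int_0^\infty F(h_1(k))\,k^{d-1}dk=\int_0^\infty F(h_2(k))\,k^{d-1}dk
\end{equation}
for every bounded Borel function $F$ on $\R$ that vanishes near $0$.

\begin{thm}\label{thm:entire}
Let $d\ge1$. If $h_1,h_2\in\mathcal H$ are equimeasurable, then $h_1=h_2$.
\end{thm}

If both functions attain their maximum on $[0,\infty)$ only at $k=0$, as happens for nonnegative potentials, this is elementary: \eqref{eq:equi} identifies them near $0$. Zhou \cite{Zhou} used that argument to recover a symmetric random walk on $\Z$ from its return probabilities. In general, every value may be taken several times, and \eqref{eq:equi} gives only linear relations among the $d$-th powers of branches of $h_1^{-1}$ and $h_2^{-1}$. Relations of this kind were analyzed through monodromy by Pakovich and Muzychuk \cite{PM} for polynomials, and by Larsen \cite{Larsen} for Laurent polynomials. We also use monodromy, but the group now acts on infinite sets and the critical values may be dense. In place of finite group theory, we take the closure of the space of relations in $\ell^2$ and use the finite-orbit argument of Mackey \cite{Mackey}. This shows that either $h_1$ and $h_2$ differ by an algebraic change of variable, or the $d$-th powers of the preimages along a level curve of $|h_1|$ satisfy a linear recurrence. The decay of $h_1$ on the real axis rules out the second possibility.

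The paper is organized as follows. Section~\ref{sec:prelim} recalls the virial expansion and collects the properties of the class $\mathcal H$. In Section~\ref{sec:identity} we derive the identity that links $B_N^\phi$ with $\widehat\phi$. Theorems~\ref{thm:entire}, \ref{thm:main}, and \ref{thm:sharp} are proved in Section~\ref{sec:recovery}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\widehat\phi(\xi)=\int_{\R^d}\phi(x)e^{-ix\cdot\xi}dx$, and $D(k,r)$ for the open disc in $\C$ with center $k$ and radius $r$. By (A2) and (A3), each $\phi\in\mathcal M$ belongs to $L^1(\R^d)\cap L^p(\R^d)$ for some $p\in(1,2]$. We fix such a $p$ and put $q:=p/(p-1)\ge2$.

The Mayer function is $f_\beta:=e^{-\beta\phi}-1$. For a connected graph $G$ on $\{1,\dots,N\}$, identified with its set of edges, we set
\[
I_G(\beta):=\int_{\R^{d(N-1)}}\prod_{e\in G}f_\beta(x_e)\,dx_2\cdots dx_N,
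\]
where $x_1=0$ and $x_e=x_i-x_j$ for $e=\{i,j\}$. A connected graph is \textit{two-connected} if it remains connected after the removal of any one vertex.

A \textit{Puiseux series} in $t$ is a series $\sum_{j\ge j_0}a_jt^{j/n}$, with $j_0\in\Z$ and an integer $n\ge1$, that converges for small $t\ne0$.

\subsection{Forward problem}
The following facts are classical. See \cite[Chapter 4]{Ruelle} and \cite{LP} for the convergence, and \cite[Chapter 13]{MayerMayer} for the formula.

\begin{lemma}\label{lem:virial}
Suppose that $\phi$ is stable, $\beta>0$, and $f_\beta\in L^1(\R^d)$. Then the limit in \eqref{eq:pressure} exists for small $z$, is analytic in $z$, and equals $z+O(z^2)$. The resulting series \eqref{eq:virial} has a positive radius of convergence, and
\begin{equation}\label{eq:mayer}
B_N^\phi(\beta)=-\frac{N-1}{N!}\sum_GI_G(\beta),
\end{equation}
where $G$ runs over the two-connected graphs on $\{1,\dots,N\}$.
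\end{lemma}

Let $\phi\in\mathcal M$. Since (A1) gives $\phi\ge-2b_0$, we have, almost everywhere,
\begin{equation}\label{eq:fbound}
|f_\beta|\le e^{2b_0\Re\beta}\min\{2,|\beta||\phi|\}\quad\hbox{ for }\Re\beta>0 .
\end{equation}
In particular, Lemma~\ref{lem:virial} applies. If $T$ is a tree on $\{1,\dots,N\}$ and $g\ge0$ is even, then
\begin{equation}\label{eq:tree}
\int_{\R^{d(N-1)}}\prod_{e\in T}g(x_e)\,dx_2\cdots dx_N=\|g\|_{L^1}^{N-1}.
\end{equation}
Using the second bound in \eqref{eq:fbound} on a spanning tree of $G$ and the first on the remaining edges, we see that $I_G$, and hence $B_N^\phi$, is holomorphic in $\{\Re\beta>0\}$.

\subsection{The class \texorpdfstring{$\mathcal H$}{H}}

\begin{lemma}\label{lem:FT}
If $\phi\in\mathcal M$ is not zero almost everywhere, then $\widehat\phi(\xi)=h(|\xi|)$ for some $h\in\mathcal H$.
\end{lemma}

\begin{proof}
The function $|x|^{-d-1-2j}$ extends to a radial homogeneous distribution $u_j$ on $\R^d$, whose Fourier transform is a real multiple of $|\xi|^{1+2j}$, see \cite[Chapter II, Section 3.3]{GS}. By (A3), $\phi-\sum c_ju_j$ is a real radial distribution with compact support. By the Paley--Wiener--Schwartz theorem, its Fourier transform is $h_0(|\xi|)$, where $h_0$ is an even entire function of exponential type that is real on $\R$. Thus $h$ is the sum of $h_0$ and a real odd polynomial. It tends to $0$ at $+\infty$ by the Riemann--Lebesgue lemma.
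\end{proof}

Let $h\in\mathcal H$. There are $C>0$ and an integer $m\ge0$ such that $|h(k)|\le C|k+i|^m$ on $\R$. By the Phragm\'en--Lindel\"of principle \cite[Theorem 6.2.4]{Boas},
\begin{equation}\label{eq:PL}
|h(\bar k)|=|h(k)|\le C|k+i|^me^{\tau\Im k}\quad\hbox{ for }\Im k\ge0,
\end{equation}
whenever $\tau$ is at least the exponential type of $h$. From now on $\tau$ is the smallest nonnegative number for which \eqref{eq:PL} holds. We have $\tau>0$, since otherwise $h$ would be a polynomial tending to $0$. In particular, $h$ has order exactly one.

The next lemma is a weak form of the classical asymptotics for functions of Cartwright class \cite[Lecture 16]{Levin}. We include a proof.

\begin{lemma}\label{lem:thin}
Let $h\in\mathcal H$ and let $Y\subset\C$ be path connected. If $\log^+|h(k)|=o(|k|)$ as $k\to\infty$ in $Y$, then $\Im k=o(|k|)$ as $k\to\infty$ in $Y$.
\end{lemma}

\begin{proof}
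Otherwise, after conjugating $Y$ if necessary, there are $\varepsilon>0$ and $k_j\in Y$ with $y_j:=\Im k_j\ge\varepsilon|k_j|\to\infty$. The function
\[
u(k):=\log C+m\log|k+i|+\tau\Im k-\log|h(k)|
\]
is nonnegative and superharmonic in the upper half-plane. For large $j$, the set $Y\cap\overline{D(k_j,y_j/4)}$ contains a path from $k_j$ to $\p D(k_j,y_j/4)$, and $u\ge\tau y_j/2$ on this path. By Beurling's projection theorem \cite[Section III.9]{GM}, the harmonic measure of the path in $D(k_j,y_j)$, seen from any point of $\p D(k_j,y_j/2)$, is bounded below by a positive absolute constant. On this circle we also have $|k-\bar k_j|\le5|k-k_j|$. The minimum principle therefore gives $c>0$, independent of $j$, such that
\[
u(k)\ge c\,y_j\log\frac{|k-\bar k_j|}{|k-k_j|}=\frac{c\,y_j}{2}\log\Big(1+\frac{4y_j\Im k}{|k-k_j|^2}\Big)
\]
for all $k$ in the upper half-plane outside $D(k_j,y_j/2)$. Fixing $k$ and letting $j\to\infty$, we get $u(k)\ge2c\varepsilon^2\Im k$. This contradicts the minimality of $\tau$.
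\end{proof}

We use the Denjoy--Carleman--Ahlfors theorem \cite[Chapter XI, Section 4]{Nevanlinna} in the following form: an entire function $h$ of order one has at most two finite asymptotic values, and for each $M>0$ the set $\{|h|>M\}$ has at most two components. Consequently the set $S(h)$ of critical values and finite asymptotic values of $h\in\mathcal H$ is countable. It need not be closed.

Nevertheless, every path $\gamma$ in $\C\setminus S(h)$ has a unique lift under $h$ starting from any preimage of its initial point. Indeed, if a lift is defined on $[0,t_0)$, then its cluster set at $t_0$ is a connected subset of $h^{-1}(\gamma(t_0))\cup\{\infty\}$, hence a single point. This point is not $\infty$, because $\gamma(t_0)$ is not an asymptotic value, and it is not a critical point. So the lift extends.

For $M>\sup_{[0,\infty)}|h|$, let $\Omega_M(h)$ be the component of $\{|h|<M\}$ that contains $[0,\infty)$. We call such an $M$ \textit{regular} for $h$ if the circle $\{|E|=M\}$ does not meet $S(h)$.

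\begin{lemma}\label{lem:curve}
Let $M$ be regular for $h\in\mathcal H$. There is a proper, injective, real analytic map $\kappa:\R\to\C$ such that
\begin{equation}\label{eq:kappa}
h(\kappa(t))=Me^{2\pi it}
\end{equation}
and whose image $\Gamma$ has the following property. If $h$ is even, then $\p\Omega_M(h)$ is the disjoint union of $\Gamma$ and $-\Gamma$, and $-\Gamma$ is the complex conjugate of $\Gamma$. If $h$ is not even, then $\p\Omega_M(h)=\Gamma$.
\end{lemma}

\begin{proof}
Put $\Omega=\Omega_M(h)$. The level set $\{|h|=M\}$ is a closed one-dimensional submanifold of $\C$, with $|h|<M$ on one side and $|h|>M$ on the other. So $\p\Omega$ is a nonempty union of its components. None of these is a Jordan curve, for by the maximum principle its interior would be $\Omega$, which is unbounded. Hence each component $\Gamma$ of $\p\Omega$ is a properly embedded line. The argument of $h$ is strictly monotone along $\Gamma$, and lifting the circle gives a parametrization \eqref{eq:kappa}.

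Let $D_\Gamma$ be the component of $\C\setminus\Gamma$ that does not contain $\Omega$. The sets $D_\Gamma$ are pairwise disjoint, and each contains a component of $\{|h|>M\}$. Thus there are at most two lines. Complex conjugation permutes them.

If $h$ is even, then $\R\subset\Omega=-\Omega$. So there is exactly one line in each of the upper and lower half-planes, as claimed.

If $h$ is not even, then $|h(k)|\to\infty$ as $k\to-\infty$. So some line meets $\R$ and is invariant under conjugation, and a second line would then be invariant too. By \eqref{eq:kappa}, conjugation reverses the parameter on an invariant line $\Gamma$. Hence $\Gamma$ has exactly one real point $s$, where it crosses $\R$ orthogonally, and $(-\infty,s)\subset D_\Gamma$. As the sets $D_\Gamma$ are disjoint, there is only one line.
\end{proof}

\section{Integral identity}\label{sec:identity}
In this section we compute the leading term of $B_N^\phi(\beta)$ as $\beta\to0^+$. Throughout, $\phi\in\mathcal M$, $0<\beta\le1$, and $N>q$.

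\subsection{Graphs other than cycles}
A two-connected graph on $N\ge3$ vertices has at least $N$ edges, with equality only for a cycle. For bounded $\phi$, the next lemma follows at once from this fact. For singular $\phi$, a graph with many edges can still concentrate near the origin, and the condition $N>q$ controls this effect.

\begin{lemma}\label{lem:graphs}
Let $G$ be a two-connected graph on $N>q$ vertices that is not a cycle. Then $I_G(\beta)=o(\beta^N)$ as $\beta\to0^+$.
\end{lemma}

\begin{proof}
Suppose first that $G$ contains a cycle of length $L\ge q$. Extend it to a connected spanning subgraph $H$ with no other cycle, so that $H$ has $N$ edges. Integrating out the attached trees and using Young's inequality, we obtain
\begin{equation}\label{eq:young}
\int_{\R^{d(N-1)}}\prod_{e\in H}|\phi(x_e)|\,dx_2\cdots dx_N\le\|\phi\|_{L^1}^{N-L}\,\|\phi\|_{L^{L/(L-1)}}^L<\infty,
\end{equation}
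since $1<L/(L-1)\le p$. By \eqref{eq:fbound}, the function $\beta^{-N}\prod_{e\in G}|f_\beta(x_e)|$ is bounded by a constant multiple of the integrand in \eqref{eq:young}. It tends to zero almost everywhere because $G$ has more than $N$ edges. Dominated convergence gives the claim.

Suppose now that all cycles of $G$ have length less than $q$. Let $\mathcal T$ be the set of spanning trees of $G$, and let $\theta_e$ be the proportion of them that contain the edge $e$. By Kirchhoff's formula, $\theta_e$ is the effective resistance between the endpoints of $e$ when each edge has unit resistance. By Rayleigh's principle, it can only increase when other edges are deleted, see \cite[Sections 2.4 and 4.2]{LyonsPeres}. Each edge of $G$ lies on a cycle, of some length $L<q$, and so
\[
\theta_e\le\frac{L-1}{L}<\frac1p .
\]
Since $f_\beta$ is uniformly bounded, the inequality of arithmetic and geometric means yields
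\[
\prod_{e\in G}|f_\beta(x_e)|\le C\prod_{e\in G}|f_\beta(x_e)|^{p\theta_e}
=C\prod_{T\in\mathcal T}\Big(\prod_{e\in T}|f_\beta(x_e)|^p\Big)^{1/|\mathcal T|}
\le\frac{C}{|\mathcal T|}\sum_{T\in\mathcal T}\prod_{e\in T}|f_\beta(x_e)|^p .
\]
By \eqref{eq:tree} and \eqref{eq:fbound}, we get $|I_G(\beta)|\le C\|f_\beta\|_{L^p}^{p(N-1)}=O(\beta^{p(N-1)})$. Finally, $p(N-1)>N$ because $N>q$.
\end{proof}

\subsection{An integral identity}

\begin{prop}\label{prop:identity}
Let $\phi\in\mathcal M$ and $N>q$. Then $\widehat\phi\in L^N(\R^d)$ and
\begin{equation}\label{eq:identity}
\lim_{\beta\to0^+}\beta^{-N}B_N^\phi(\beta)=(-1)^{N-1}\,\frac{N-1}{2N}\,\frac1{(2\pi)^d}\int_{\R^d}\widehat\phi(\xi)^N\,d\xi .
\end{equation}
\end{prop}

\begin{proof}
By the Hausdorff--Young inequality, $\widehat\phi\in L^q\cap L^\infty\subset L^N$. The convolution power $\phi^{*N}$ is continuous, being the convolution of $\phi\in L^{N/(N-1)}$ with $\phi^{*(N-1)}\in L^N$. If $G$ is a cycle, then \eqref{eq:young} with $L=N$, dominated convergence, and Fourier inversion give
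\[
\lim_{\beta\to0^+}\beta^{-N}I_G(\beta)=(-1)^N\phi^{*N}(0)=\frac{(-1)^N}{(2\pi)^d}\int_{\R^d}\widehat\phi(\xi)^N\,d\xi .
\]
There are $(N-1)!/2$ cycles through $N$ labeled vertices. The identity now follows from \eqref{eq:mayer} and Lemma~\ref{lem:graphs}.
\end{proof}

\section{Recovery of the pair potential}\label{sec:recovery}
Most of this section is devoted to Theorem~\ref{thm:entire}. We first show that the curve in Lemma~\ref{lem:curve} satisfies no linear recurrence. We use this to relate two equimeasurable functions by an algebraic change of variable, and then prove that this change is the identity.

Let $\sT$ denote the shift, $(\sT y)(t)=y(t+1)$.

\begin{prop}\label{prop:recurrence}
Let $M$ be regular for $h\in\mathcal H$, and let $\kappa$ be as in Lemma~\ref{lem:curve}. If $V$ is a Laurent polynomial with complex coefficients and $V(\sT)(\kappa^d)=0$ on $\R$, then $V=0$.
\end{prop}

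\begin{proof}
Put $y=\kappa^d$ and $\Omega=\Omega_M(h)$. Suppose, for a contradiction, that
\begin{equation}\label{eq:rec}
\sum_{n=0}^La_ny(t+n)=0\quad\hbox{ for all }t\in\R,\qquad a_0a_L\ne0 .
\end{equation}
Here $L\ge1$, since $y\not\equiv0$. We argue in three steps.

\smallskip
\noindent{\bf Step 1: Inscribed discs and extension to a strip.}
Take real numbers $s_j\to+\infty$ and put $r_j=\operatorname{dist}(s_j,\p\Omega)$. Then $D(s_j,r_j)\subset\Omega$, and Lemma~\ref{lem:thin} with $Y=\Omega$ gives $r_j=o(s_j)$. By Lemma~\ref{lem:curve} there are $t_j\in\R$ with
\[
|\kappa(t_j)-s_j|=r_j,
\]
and clearly $|t_j|\to\infty$. Passing to a subsequence and replacing $\kappa(t)$ by $\kappa(-t)$ if necessary, we may assume that $t_j\to+\infty$. This replacement changes only the sign of the exponent in \eqref{eq:kappa} and the order of the coefficients in \eqref{eq:rec}. By Lemma~\ref{lem:thin} with $Y=\kappa(\R)$, the quotient $\kappa(t)/|\kappa(t)|$ tends to $1$ or to $-1$ as $t\to+\infty$. Since $\kappa(t_j)/s_j\to1$,
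\begin{equation}\label{eq:arg}
\kappa(t)/|\kappa(t)|\to1\quad\hbox{ as }t\to+\infty .
\end{equation}

The function $y$ is holomorphic near $[-1,L+1]$. So \eqref{eq:rec} extends it holomorphically to a strip $\Sigma=\{|\Im t|<\eta\}$, on which \eqref{eq:rec} still holds. Choose $\eta>0$ so small that $Me^{-2\pi\eta}>|h(0)|$. Then $y$ has no zero in $\Sigma$. Otherwise we could continue $\kappa$, as a $d$-th root of $y$, along a vertical segment from $\R$ to a first zero of $y$, and \eqref{eq:kappa} would give $|h(0)|\ge Me^{-2\pi\eta}$. Therefore $\kappa$ extends holomorphically to $\Sigma$, and
\begin{equation}\label{eq:strip}
Me^{-2\pi\eta}\le|h(\kappa(t))|\le Me^{2\pi\eta}\quad\hbox{ for }t\in\Sigma .
\end{equation}

\smallskip
\noindent{\bf Step 2: Asymptotics of $\kappa$.}
Solving \eqref{eq:rec}, we have for $t\in\Sigma$ and integers $n\ge0$,
\[
y(t+n)=\sum_{\lambda,\nu}c_{\lambda,\nu}(t)\,n^\nu\lambda^n .
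\]
The sum is finite, $\lambda$ runs over the characteristic roots, and the functions $c_{\lambda,\nu}$ are holomorphic in $\Sigma$. Among the pairs with $c_{\lambda,\nu}\not\equiv0$, let $\lambda_*$ be the largest value of $|\lambda|$, and let $\mu$ be the largest $\nu$ that occurs with $|\lambda|=\lambda_*$. Then, locally uniformly in $t$,
\begin{equation}\label{eq:leading}
y(t+n)=n^\mu\lambda_*^n\big(Q_n(t)+O(1/n)\big),\qquad Q_n(t):=\sum_{|\lambda|=\lambda_*}c_{\lambda,\mu}(t)(\lambda/\lambda_*)^n .
\end{equation}
Since $\kappa$ is proper on $\R$, we have $n^\mu\lambda_*^n\to\infty$.

By \eqref{eq:strip} and Lemma~\ref{lem:thin} with $Y=\kappa(\Sigma)$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $|\Im y|\le\varepsilon|y|+C_\varepsilon$ on $\Sigma$. Hence $\Im Q_n(t)\to0$ as $n\to\infty$, for every $t\in\Sigma$. By simultaneous Diophantine approximation, each $Q_{n_0}$ is the limit of a subsequence of $(Q_n)$. So each $Q_{n_0}$ is a real-valued holomorphic function, and thus a constant. It follows that the functions $c_{\lambda,\mu}$ with $|\lambda|=\lambda_*$ are constant.

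On the other hand, comparing the expansions of $y((t+1)+n)$ and $y(t+(n+1))$ gives $c_{\lambda,\mu}(t+1)=\lambda c_{\lambda,\mu}(t)$ for these $\lambda$. Therefore only $\lambda=1$ contributes to $Q_n$. Thus $\lambda_*=1$, $\mu\ge1$, and $Q_n$ is a nonzero constant independent of $n$. Taking $d$-th roots in \eqref{eq:leading} and using \eqref{eq:arg}, we obtain
\begin{equation}\label{eq:power}
\kappa(t)=c\,t^\alpha+O(|t|^{\alpha-1})\quad\hbox{ as }\Re t\to+\infty,\ |\Im t|\le\eta/2,
\end{equation}
with $c>0$ and $\alpha=\mu/d>0$.

\smallskip
\noindent{\bf Step 3: Rescaling.}
Put $\varrho_j=t_j^{\alpha-1}$ and define $t_j'>0$ by $c(t_j')^\alpha=s_j$. Since $\kappa(t_j)/s_j\to1$, we have $t_j'/t_j\to1$, and \eqref{eq:power} gives
\begin{equation}\label{eq:radius}
r_j\le|\kappa(t_j')-s_j|\le C_1\varrho_j .
\end{equation}
Consider
\[
g_j(\zeta):=\frac{\kappa(t_j+\zeta)-\kappa(t_j)}{\varrho_j},\qquad|\Im\zeta|<\eta/2 .
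\]
By \eqref{eq:power}, there is a constant $C_2$ such that, on any given compact set, $|g_j(\zeta)-c\alpha\zeta|\le C_2$ for all large $j$. So a subsequence converges locally uniformly to a holomorphic function that vanishes at $0$ and is unbounded, hence nonconstant. By Rouch\'e's theorem there is $\delta>0$ such that, along this subsequence, the image of $g_j$ contains $D(0,\delta)$ for large $j$. By \eqref{eq:strip},
\[
|h|\ge Me^{-2\pi\eta}\quad\hbox{ on }D(\kappa(t_j),\delta\varrho_j).
\]
Let $\delta'=\min\{1/2,\delta/(2C_1)\}$. By \eqref{eq:radius}, this disc contains the point $s_j+(1-\delta')(\kappa(t_j)-s_j)$. Hence
\begin{equation}\label{eq:lower}
\max_{|\zeta|\le1-\delta'}|h(s_j+r_j\zeta)|\ge Me^{-2\pi\eta}.
\end{equation}
But the functions $h(s_j+r_j\zeta)$ are bounded by $M$ in the unit disc, and they tend to $0$ on $(-1,1)$ because $r_j=o(s_j)$. By Vitali's theorem they tend to $0$ locally uniformly in the disc. This contradicts \eqref{eq:lower}.
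\end{proof}

\begin{prop}\label{prop:change}
Let $h_1,h_2\in\mathcal H$ be equimeasurable. Then there is a Puiseux series $\psi$ in $1/k$ with real coefficients such that $\psi(k)/k$ has a finite positive limit as $k\to+\infty$ and
\begin{equation}\label{eq:change}
h_2(\psi(k))=h_1(k)\quad\hbox{ for all large }k>0 .
\end{equation}
\end{prop}

\begin{proof}
We divide the proof into four steps.

\smallskip
\noindent{\bf Step 1: The space of relations.}
Let $S=S(h_1)\cup S(h_2)$, a countable set. Changing the sign of both functions if necessary, we may assume that $\sup_{[0,\infty)}h_1>0$. Fix
\[
E_0\in\big(0,\sup\nolimits_{[0,\infty)}h_1\big),\qquad E_0\notin S\cup\{h_1(0),h_2(0)\}.
\]
Let $X_\ell=h_\ell^{-1}(E_0)$ for $\ell=1,2$, and let $X$ be the disjoint union of $X_1$ and $X_2$. For $a\in X_\ell$, let $k_a$ be the germ at $E_0$ of the branch of $h_\ell^{-1}$ with $k_a(E_0)=a$. Define
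\[
\mathcal R:=\Big\{w:X\to\C\hbox{ finitely supported}:\ \sum_{a\in X}w(a)\,k_a(E)^d=0\hbox{ for $E$ near }E_0\Big\}.
\]
We regard $\mathcal R$ as a subspace of $\ell^2(X)=\ell^2(X_1)\oplus\ell^2(X_2)$, and write $w=w_1+w_2$ accordingly. The standard basis vectors are denoted by $\delta_a$.

The sets $A_\ell=X_\ell\cap(0,\infty)$ are finite. For real $E$ near $E_0$,
\[
d\int_{\{k>0:\ h_\ell(k)>E\}}k^{d-1}dk=\sum_{a\in A_\ell}\varepsilon_a\,k_a(E)^d,\qquad\varepsilon_a:=-\operatorname{sign}h_\ell'(a).
\]
The left-hand side is positive for $\ell=1$, and it is independent of $\ell$ by \eqref{eq:equi}. Hence $A_1$ and $A_2$ are nonempty, and
\begin{equation}\label{eq:v}
v=v_1+v_2\in\mathcal R,\qquad v_1:=\sum_{a\in A_1}\varepsilon_a\delta_a,\quad v_2:=-\sum_{a\in A_2}\varepsilon_a\delta_a .
\end{equation}

By path lifting, each loop in $\C\setminus S$ based at $E_0$ defines a permutation $g$ of $X$ preserving $X_1$ and $X_2$. Analytic continuation along the loop takes $k_a$ to $k_{ga}$. These permutations form a group $\mathcal G$, which acts unitarily on $\ell^2(X)$ and preserves $\mathcal R$. So $\mathcal G$ commutes with the orthogonal projection $\Pi$ onto the closure $\overline{\mathcal R}$. We write $\mathcal G_a$ for the stabilizer of $a$.

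\smallskip
\noindent{\bf Step 2: Finite orbits.}
We claim that
\begin{equation}\label{eq:cross}
\langle\Pi\delta_a,\delta_b\rangle\ne0\quad\hbox{ for some }a\in X_1,\ b\in X_2 .
\end{equation}
If not, then $\Pi$ preserves both summands of $\ell^2(X)$, and \eqref{eq:v} gives $v_1\in\overline{\mathcal R}$. Choose $w\in\mathcal R$ with
\begin{equation}\label{eq:approx}
\|w-v_1\|<\frac1{2\|v\|}.
\end{equation}
Let $X'$ be the union of the supports of $v$ and $w$, a finite set. Choose $M>E_0$, regular for both functions, so large that $X'\cap X_\ell\subset\Omega_M(h_\ell)$ for $\ell=1,2$. Let $\kappa_\ell$ be given by Lemma~\ref{lem:curve}. Since $S$ is countable, there is a point $E_1=Me^{2\pi it_1}$ such that the segment $[E_0,E_1]$ avoids $S$.

For $a\in X'\cap X_\ell$, the lift of this segment starting at $a$ stays in $\Omega_M(h_\ell)$ until it ends on the boundary. By Lemma~\ref{lem:curve}, its endpoint is
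\[
\sigma_a\kappa_\ell(t_1+n_a),\qquad n_a\in\Z,\quad\sigma_a\in\{1,-1\},
\]
where $\sigma_a=-1$ can occur only if $h_\ell$ is even. Lifts from different points have different endpoints. If $h_\ell$ is even, the negative of a lift is again a lift. Thus, for distinct $a,a'\in X'\cap X_\ell$, the equality $n_a=n_{a'}$ forces $a'=-a$.

Define Laurent polynomials
\[
V_\ell:=\sum_{a\in X'\cap X_\ell}v(a)\sigma_a^d\,\sT^{n_a},\qquad W_\ell:=\sum_{a\in X'\cap X_\ell}w(a)\sigma_a^d\,\sT^{n_a},
\]
and measure Laurent polynomials by the $\ell^2$ norm of their coefficients. As $A_\ell\subset(0,\infty)$, the exponents $n_a$ with $a\in A_\ell$ are distinct. Hence $V_\ell\ne0$, its nonzero coefficients are $\pm1$, and $\|V_\ell\|=\|v_\ell\|$. As each exponent occurs at most twice in $X'\cap X_\ell$,
\[
\|W_1-V_1\|\le\sqrt2\,\|w_1-v_1\|,\qquad\|W_2\|\le\sqrt2\,\|w_2\|.
\]

Continuing the relations $v$ and $w$ along the segment, and then along the circle $|E|=M$, we find
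\[
V_1\kappa_1^d+V_2\kappa_2^d=0,\qquad W_1\kappa_1^d+W_2\kappa_2^d=0\quad\hbox{ on }\R .
\]
So $(V_2W_1-V_1W_2)\kappa_1^d=0$, and Proposition~\ref{prop:recurrence} gives $V_2W_1=V_1W_2$. We rewrite this as
\[
V_1V_2=V_1W_2-V_2(W_1-V_1).
\]
The highest coefficient on the left is $\pm1$. By the Cauchy--Schwarz inequality and \eqref{eq:approx}, every coefficient on the right has modulus at most
\[
\sqrt2\,\big(\|v_1\|\|w_2\|+\|v_2\|\|w_1-v_1\|\big)\le\sqrt2\,\|v\|\,\|w-v_1\|<1 .
\]
This contradiction proves \eqref{eq:cross}.

Fix $a,b$ as in \eqref{eq:cross}. The function $\Pi\delta_a$ is square summable, is constant on the orbits of $\mathcal G_a$, and is nonzero at $b$. Therefore the orbit $\mathcal G_ab$ is finite. Since $\Pi$ is self-adjoint, $\mathcal G_ba$ is finite too.

\smallskip
\noindent{\bf Step 3: An algebraic change of variable.}
The germ $\psi_0=k_b\circ h_1$ at $a$ satisfies $h_2\circ\psi_0=h_1$. It continues analytically along every path that starts at $a$ and avoids the countable set $Z=h_1^{-1}(S)$. Continuation along a loop produces a germ $k_{b'}\circ h_1$ with $b'\in\mathcal G_ab$. So at each point of $\C\setminus Z$ we obtain the same finite number $L$ of distinct germs $\psi^{(1)},\dots,\psi^{(L)}$. Put
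\[
\mathcal P(k,\zeta):=\prod_{j=1}^L\big(\zeta-\psi^{(j)}(k)\big).
\]
A disc with a countable set removed is path connected, so these local definitions are compatible. Thus the coefficients of $\mathcal P$ are holomorphic on an open set $U\supset\C\setminus Z$. We take $U$ to be the largest open set to which they extend. By continuity, for all $k\in U$,
\begin{equation}\label{eq:roots}
\mathcal P(k,\zeta)=0\quad\Longrightarrow\quad h_2(\zeta)=h_1(k).
\end{equation}

We show that $U=\C$. Otherwise the closed countable set $\C\setminus U$ has an isolated point $k_0$. For all but countably many $r$, the circle $|\zeta|=r$ avoids $h_2^{-1}(h_1(k_0))$. For such $r$, \eqref{eq:roots} shows that the number of roots in $|\zeta|<r$ is constant when $k\ne k_0$ is close enough to $k_0$. This number is nondecreasing in $r$; let $L'$ be its maximum. Then, as $k\to k_0$, exactly $L'$ roots stay bounded and the other $L-L'$ tend to infinity.

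Suppose that $L'<L$. The elementary symmetric functions of the reciprocals of the large roots extend holomorphically to $k_0$ and vanish there. By Puiseux's theorem, one of these roots is a meromorphic function of $(k-k_0)^{1/n}$ with a pole at $0$. Its values cover a neighborhood of infinity, and then \eqref{eq:roots} implies that $h_2$ is bounded, which is false. Hence all roots stay bounded and $k_0$ is removable, contrary to the maximality of $U$.

So $\mathcal P$ has entire coefficients. In the same way, the inverse germ $\psi_0^{-1}=k_a\circ h_2$ and the finiteness of $\mathcal G_ba$ give a monic polynomial $\widetilde{\mathcal P}(\zeta,k)$ in $k$, with coefficients entire in $\zeta$, such that $\widetilde{\mathcal P}(\psi_0(k),k)=0$ near $a$. By analytic continuation and continuity, $\mathcal P(k,\zeta)=0$ implies $\widetilde{\mathcal P}(\zeta,k)=0$. The roots of $\widetilde{\mathcal P}(\zeta,\cdot)$ are bounded when $\zeta$ is bounded. Consequently all roots of $\mathcal P(k,\cdot)$ tend to infinity as $k\to\infty$.

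Applying Puiseux's theorem to their reciprocals at $k=\infty$, we obtain a Puiseux series in $1/k$,
\[
\psi(k)=c\,k^\alpha(1+o(1)),\qquad c\ne0,\quad\alpha>0,
\]
such that $h_2(\psi(k))=h_1(k)$ for all large $|k|$ and every determination of the fractional powers. The values of $\psi$ cover a neighborhood of infinity, so the order of $h_1$ is $\alpha$ times the order of $h_2$. Both orders equal one, and thus $\alpha=1$.

\smallskip
\noindent{\bf Step 4: The coefficients of $\psi$ are real.}
We now use principal branches in the right half-plane. For large $K$, the function $h_2$ is bounded on the curve $\psi([K,\infty))$. So $c$ is real by Lemma~\ref{lem:thin}. The series $\psi^*(k):=\overline{\psi(\bar k)}$ also satisfies $h_2\circ\psi^*=h_1$. Suppose that $\psi^*\ne\psi$. Then
\[
\psi^*(k)-\psi(k)=-ic\,c_*k^\gamma(1+o(1)),\qquad\gamma<1,\quad c_*\in\R\setminus\{0\}.
\]
Exchanging $\psi$ and $\psi^*$ if necessary, we may assume that $c_*>0$. For large $k$ with $|\arg k|\le\pi/4$, Rouch\'e's theorem gives a point $\chi(k)=k+o(|k|)$ with $\psi(\chi(k))=\psi^*(k)$. Since $\psi'(k)\to c$, we get
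\begin{equation}\label{eq:chi}
h_1(\chi(k))=h_1(k),\qquad\chi(k)-k=-ic_*k^\gamma(1+o(1)).
\end{equation}

Fix $\vartheta\in(0,1/10)$ with $|\gamma|\vartheta<\pi/8$. Let $r$ be large, put $k_0=re^{i\vartheta}$, and consider the triangle
\[
\Delta:=\{k:\ \Im k\ge0,\ |\Re(k-k_0)|\le\Im(k_0-k)\}.
\]
On $\Delta$ we have $0\le\arg k\le\vartheta$ and $r/2\le|k|\le2r$. By \eqref{eq:chi}, for $k\in\Delta$ the step $\chi(k)-k$ has length comparable to $r^\gamma$ and makes an angle of at most $\pi/4$ with $-i$. Hence the iterates of $k_0$ under $\chi$ remain in $\Delta$ until, after finitely many steps, they reach a point $k'$ with $-Cr^\gamma\le\Im k'<0$ and $|k'|\le3r$. By \eqref{eq:chi} and \eqref{eq:PL},
\[
\log^+|h_1(re^{i\vartheta})|=\log^+|h_1(k')|=O(\log r+r^\gamma)=o(r).
\]
This contradicts Lemma~\ref{lem:thin} for the ray $\arg k=\vartheta$. So $\psi$ has real coefficients.

If $c>0$, we are done. If $c<0$, then $h_2(k)\to0$ also as $k\to-\infty$. The polynomial $h_2(k)-h_2(-k)$ then vanishes, and we may replace $\psi$ by $-\psi$.
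\end{proof}

\subsection{Proof of Theorem~\ref{thm:entire}}
\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Let $\psi$ be given by Proposition~\ref{prop:change}, and put $\omega(k):=\psi(k)^d-k^d$. For every large $K$, the map $\psi$ is an increasing diffeomorphism of $[K,\infty)$ onto $[\psi(K),\infty)$. We substitute it in the right-hand side of \eqref{eq:equi} and use \eqref{eq:change}. For every $F$ as in \eqref{eq:equi}, this gives
\begin{equation}\label{eq:tail}
\begin{aligned}
\int_K^\infty F(h_1(k))\,\omega'(k)\,dk&=d\int_0^KF(h_1(k))\,k^{d-1}dk-d\int_0^{\psi(K)}F(h_2(k))\,k^{d-1}dk\\
&=:\int_\R F\,d\nu_K ,
\end{aligned}
\end{equation}
where $\nu_K$ is a finite signed measure.

We claim that $\omega$ is constant. Suppose not. As $\omega$ is a Puiseux series, we may choose $K$ so that $\omega'$ has no zero on $[K,\infty)$. The functions $h_1$ and $h_2$ have finitely many critical points on the two compact intervals in \eqref{eq:tail}. Hence, for some $\varepsilon>0$, the measure $\nu_K$ has a locally bounded density in $\{0<|E|<\varepsilon\}$.

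It follows that $h_1$ has no critical point $k_*>K$ with $0<|h_1(k_*)|<\varepsilon$. Indeed, let $F$ be the indicator function of $[h_1(k_*)-\delta,h_1(k_*)+\delta]$. As $\delta\to0$, the left-hand side of \eqref{eq:tail} would have modulus at least $c\delta^{1/2}$, while the right-hand side is $O(\delta)$.

Increase $K$ so that $|h_1|<\varepsilon$ on $[K,\infty)$. If $h_1$ had a zero $k_1\ge K$, then $|h_1|$ would attain a positive maximum in $(k_1,\infty)$, at a critical point of the kind just excluded. So $h_1$ has no zeros and is strictly monotone on $[K,\infty)$. Changing the sign of both functions if necessary, we may assume that it is positive and decreasing there.

Now take for $F$ the indicator function of $(\delta,h_1(k)]$, with $k>K$, and let $\delta\to0$. Since $\nu_K$ is finite, $\omega$ has a finite limit $\omega(\infty)$, and
\begin{equation}\label{eq:Psi}
\omega(\infty)-\omega(k)=\Psi(h_1(k)),\qquad\Psi(E):=\nu_K((0,E]).
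\end{equation}
For small $E>0$, the function $\Psi(E)$ is a constant plus a finite signed sum of $d$-th powers of local inverse branches of $h_1$ and $h_2$, taken at their zeros in $[0,K]$ and $[0,\psi(K)]$. So $\Psi$ is a Puiseux series with $\Psi(0^+)=0$, and it is nonzero by \eqref{eq:Psi}. Inverting it, we see that $h_1$ agrees for large $k>0$ with a Puiseux series in $1/k$ that tends to zero. In other words, for some integer $n\ge1$ and some $g$ holomorphic near $0$,
\[
h_1(\zeta^n)=g(1/\zeta)
\]
for large $\zeta>0$, and hence for all large complex $\zeta$. Then $h_1$ is bounded, a contradiction. This proves the claim.

Thus $\psi(k)^d=k^d+\omega$ with a real constant $\omega$. Exchanging $h_1$ and $h_2$ if necessary, we may assume that $\omega\ge0$. By analyticity, \eqref{eq:change} extends to
\[
h_1(k)=h_2\big((k^d+\omega)^{1/d}\big)\quad\hbox{ for all }k>0 .
\]
Inserting this in \eqref{eq:equi}, we get $\int_0^{\omega^{1/d}}F(h_2(k))\,k^{d-1}dk=0$ for every $F$ that vanishes near $0$. Since $h_2$ does not vanish on an interval, $\omega=0$. Therefore $h_1=h_2$.
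\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:sharp}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:virial}, the assumption \eqref{eq:data} gives $B_N^{\phi_1}=B_N^{\phi_2}$ on $I$ for every $N$. Both functions are holomorphic in $\{\Re\beta>0\}$, so they agree for all $\beta>0$. Thus \eqref{eq:data} implies \eqref{eq:weakdata}, and it suffices to prove the second statement.

By \eqref{eq:weakdata} and Proposition~\ref{prop:identity}, there is an even integer $N_1$ such that
\begin{equation}\label{eq:moments}
\int_{\R^d}\widehat\phi_1(\xi)^N\,d\xi=\int_{\R^d}\widehat\phi_2(\xi)^N\,d\xi\quad\hbox{ for all }N\ge N_1,
\end{equation}
with absolutely convergent integrals. If one potential is zero almost everywhere, the case $N=N_1$ shows that the other is too. Otherwise, Lemma~\ref{lem:FT} gives $\widehat\phi_\ell(\xi)=h_\ell(|\xi|)$ with $h_\ell\in\mathcal H$. Define finite measures $\mu_\ell$ with compact support in $\R$ by
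\[
\int_\R F\,d\mu_\ell:=\int_0^\infty F(h_\ell(k))\,h_\ell(k)^{N_1}k^{d-1}dk .
\]
By \eqref{eq:moments} they have the same moments, so $\mu_1=\mu_2$. Integrating $F(E)E^{-N_1}$ against these measures, where $F$ vanishes near $0$, we obtain \eqref{eq:equi}. Theorem~\ref{thm:entire} now gives $\widehat\phi_1=\widehat\phi_2$, and hence $\phi_1=\phi_2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\mathbf r=(r_1,\dots,r_{2n})$ with $0<r_1<\dots<r_{2n}<1$, let $\phi_{\mathbf r}\in\mathcal M$ be the indicator function of the union of the shells $\{r_{2j-1}<|x|<r_{2j}\}$. Its Mayer function is $(e^{-\beta}-1)\phi_{\mathbf r}$. By \eqref{eq:mayer}, $B_N^{\phi_{\mathbf r}}$ is a polynomial in $e^{-\beta}-1$ of degree at most $\binom N2$, without constant term, whose coefficients depend continuously on $\mathbf r$.

The coefficients with $2\le N\le N_0$ thus define a continuous map from an open subset of $\R^{2n}$ to $\R^m$, where $m=\binom{N_0+1}{3}$. If $2n>m$, this map is not injective, by invariance of domain. Two distinct parameters with the same image give the required potentials.
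\end{proof}

\begin{remark}
In the second statement of Theorem~\ref{thm:main}, condition (A3) cannot be replaced by exponential decay. Let $d=3$ and $\Theta(s)=s-s/(s^2-1)$. This is a transformation of Boole's type \cite{Boole}. It preserves Lebesgue measure on $\R$, since it increases on each of its three branches and the three roots of $\Theta(s)=y$ have sum $y$. As $\Theta$ is odd, the functions
\[
h_1(k)=\frac1{1+k^6},\qquad h_2(k)=\frac1{1+\Theta(k^3)^2}
\]
satisfy \eqref{eq:equi}. They are even, nonnegative rational functions with no real poles, and they decay like $k^{-6}$. So they are the Fourier transforms of two different bounded, positive definite, exponentially decaying radial potentials. These are stable, and the proof of Proposition~\ref{prop:identity} shows that they satisfy \eqref{eq:weakdata}. We do not claim that their equations of state agree. The example shows that analyticity near the real axis is not enough in Theorem~\ref{thm:entire}.
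\end{remark}

\begin{thebibliography}{99}

\bibitem{AcedoSantos} L.~Acedo and A.~Santos. The penetrable-sphere fluid in the high-temperature, high-density limit. \emph{Phys. Lett. A}, 323:427--433, 2004.

\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

\bibitem{Boole} G.~Boole. On the comparison of transcendents, with certain applications to the theory of definite integrals. \emph{Philos. Trans. Roy. Soc. London}, 147:745--803, 1857.

\bibitem{Cox} H.~E. Cox, F.~W. Crawford, E.~B. Smith, and A.~R. Tindell. A complete iterative inversion procedure for second virial coefficient data. I. The method. \emph{Mol. Phys.}, 40:705--712, 1980.

\bibitem{FH} H.~L. Frisch and E.~Helfand. Conditions imposed by gross properties on the intermolecular potential. \emph{J. Chem. Phys.}, 32:269--270, 1960.

\bibitem{FHJ} F.~Frommer, M.~Hanke, and S.~Jansen. A note on the uniqueness result for the inverse Henderson problem. \emph{J. Math. Phys.}, 60:093303, 2019.

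\bibitem{FKT} F.~Frommer, T.~Kuna, and D.~Tsagkarogiannis. An inversion formula for the 2-body interaction given the correlation functions. arXiv:2604.14681, 2026.

\bibitem{GM} J.~B. Garnett and D.~E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, Cambridge, 2005.

\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov. \emph{Generalized Functions, Vol. 1}. Academic Press, New York, 1964.

\bibitem{Gomez} I.~S. Gomez. Inverse characterization and non-uniqueness of the Gaussian configurational partition function. arXiv:2608.11459, 2026.

\bibitem{Henderson} R.~L. Henderson. A uniqueness theorem for fluid pair correlation functions. \emph{Phys. Lett. A}, 49:197--198, 1974.

\bibitem{KZ} J.~B. Keller and B.~Zumino. Determination of intermolecular potentials from thermodynamic data and the law of corresponding states. \emph{J. Chem. Phys.}, 30:1351--1353, 1959.

\bibitem{Klein} M.~Klein. Determination of intermolecular potential functions from macroscopic measurements. \emph{J. Res. Nat. Bur. Standards Sect. A}, 70A(3), 1966.

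\bibitem{Knobler} C.~M. Knobler. Twixt cup and lip: do equation-of-state measurements really tell us anything useful about intermolecular forces? \emph{Pure Appl. Chem.}, 55:455--466, 1983.

\bibitem{KLU} Y.~Kurylev, M.~Lassas, and G.~Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. \emph{Invent. Math.}, 212:781--857, 2018.

\bibitem{Larsen} M.~Larsen. Can one hear the shape of a random walk? arXiv:2412.19762, 2024.

\bibitem{LP} J.~L. Lebowitz and O.~Penrose. Convergence of virial expansions. \emph{J. Math. Phys.}, 5:841--847, 1964.

\bibitem{Levin} B.~Ya. Levin. \emph{Lectures on Entire Functions}. American Mathematical Society, Providence, RI, 1996.

\bibitem{Likos} C.~N. Likos. Effective interactions in soft condensed matter physics. \emph{Phys. Rep.}, 348:267--439, 2001.

\bibitem{LBH} A.~A. Louis, P.~G. Bolhuis, and J.-P. Hansen. Mean-field fluid behavior of the Gaussian core model. \emph{Phys. Rev. E}, 62:7961--7972, 2000.

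\bibitem{LyonsPeres} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, New York, 2016.

\bibitem{Mackey} G.~W. Mackey. On induced representations of groups. \emph{Amer. J. Math.}, 73:576--592, 1951.

\bibitem{MRSW} G.~C. Maitland, M.~Rigby, E.~B. Smith, and W.~A. Wakeham. \emph{Intermolecular Forces: Their Origin and Determination}. Clarendon Press, Oxford, 1981.

\bibitem{MayerMayer} J.~E. Mayer and M.~G. Mayer. \emph{Statistical Mechanics}. Wiley, New York, 1940.

\bibitem{MontrollMayer} E.~W. Montroll and J.~E. Mayer. Statistical mechanics of imperfect gases. \emph{J. Chem. Phys.}, 9:626--637, 1941.

\bibitem{Nevanlinna} R.~Nevanlinna. \emph{Analytic Functions}. Springer, Berlin, 1970.

\bibitem{PM} F.~Pakovich and M.~Muzychuk. Solution of the polynomial moment problem. \emph{Proc. Lond. Math. Soc. (3)}, 99:633--657, 2009.

\bibitem{Pitzer} K.~S. Pitzer. Corresponding states for perfect liquids. \emph{J. Chem. Phys.}, 7:583--590, 1939.

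\bibitem{Ruelle} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, New York, 1969.

\bibitem{Zhou} M.~Zhou. Return probabilities of random walks. arXiv:1512.04142, 2015.

\end{thebibliography}

\end{document}
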